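\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wu}{\mathcal{W}^u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\step}[2]{\par\medskip\noindent\textit{\textbf{Step #1.} #2}\par\smallskip}

\title{Rigidity of the unstable foliation of\\ partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a partially hyperbolic diffeomorphism of a closed $3$-manifold with fundamental group of exponential growth is determined by its strong unstable foliation, provided this foliation is minimal. If a homeomorphism carries the strong unstable foliation of one such diffeomorphism to that of another, then either the two have topologically conjugate iterates, or they have iterates which are conjugate to two times of a single topological Anosov flow. We assume neither dynamical coherence nor any condition on the isotopy class. This extends to partially hyperbolic diffeomorphisms the rigidity theorems of Marcus, Abe and Burniol Clotet for Anosov flows.
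\end{abstract}

\section{Introduction}

The strong unstable foliation is built from the dynamics, and one may ask how much of the dynamics can be rebuilt from it. The question goes back to Ratner's theorem on measurable isomorphisms of horocycle flows \cite{Rat82}, which Feldman and Ornstein extended to variable curvature \cite{FO87}. In its topological form, one is only given an \emph{equivalence} between two foliations, that is, a homeomorphism taking leaves onto leaves. Marcus \cite{Mar83} and Abe \cite{Abe95} treated geodesic flows of negatively curved surfaces, and Burniol Clotet recently obtained the following result.

\begin{theorem}[\cite{BC25}]\label{thm:BC}
Two transitive Anosov flows on a closed $3$-manifold with equivalent strong unstable foliations are topologically conjugate, after multiplying the time of one of them by a constant.
\end{theorem}

Gogolev \cite{Gog26} extended this to large classes of Anosov flows in higher dimension and to their compact group extensions. All these theorems concern flows. In dimension three the natural setting for strong unstable foliations is much larger: it is the open set of partially hyperbolic diffeomorphisms. Time-one maps of flows are exceptional in this set. It contains all their perturbations, and also the diffeomorphisms of \cite{BGHP20}, which have infinite order in the mapping class group and may fail to be dynamically coherent.

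We prove that rigidity holds in this setting. By a \emph{topological Anosov flow} we mean a continuous flow which, on a finite cover, is orbit equivalent to a smooth Anosov flow.

\begin{theorem}\label{thm:main}
Let $f:M\to M$ and $g:N\to N$ be $C^1$ partially hyperbolic diffeomorphisms of closed $3$-manifolds. Assume that $\pi_1(M)$ has exponential growth and that the strong unstable foliation $\Wu_f$ is minimal. Let $\phi:M\to N$ be an equivalence between $\Wu_f$ and $\Wu_g$. Then there are integers $p,q\ge1$ and a homeomorphism $\psi:M\to N$, which sends each leaf of $\Wu_f$ to the same leaf as $\phi$, such that one of the following holds:
\begin{enumerate}
\item $\psi\circ f^p=g^q\circ\psi$;
\item there are a topological Anosov flow $\theta_t$ on $M$ preserving $\Wu_f$ and a number $b>0$ such that $f^p=\theta_1$ and $\psi\circ\theta_b=g^q\circ\psi$.
\end{enumerate}
\end{theorem}

There are two evident ways to change a diffeomorphism without changing its unstable foliation: pass to an iterate, or to another time of a flow which contains it and preserves the foliation. The theorem says that, up to conjugacy, there is no other.

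\begin{corollary}\label{cor:main}
Let $f$ and $g$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $f$ has a hyperbolic periodic point, or if no iterate of $f$ is homotopic to the identity, then $f$ and $g$ have topologically conjugate iterates.
\item If $f$ is the time-one map of an Anosov flow $f_t$, then an iterate of $g$ is topologically conjugate to $f_b$ for some $b>0$.
\end{enumerate}
\end{corollary}

Minimality plays the role of topological mixing for flows. By Crovisier and Potrie \cite{CP26}, it holds on a $C^1$-open and dense subset of the robustly transitive partially hyperbolic diffeomorphisms of these manifolds. The growth condition holds for every $3$-manifold which carries an Anosov flow.

Neither hypothesis can simply be dropped. On $\mathbb T^3$, two independent units of a totally real cubic field can define partially hyperbolic automorphisms with a single, common expanding direction. Their entropies are rationally independent, so they have no conjugate iterates. On a suspension with roof $1$, flow each point during a time which is $C^1$-close to $1$ and depends only on its height. All these maps have the same, non-minimal, unstable foliation, while the induced dynamics on the circle of heights is an arbitrary diffeomorphism near the identity.

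The proofs of \cite{BC25,Gog26} start from the small times of the flow, and use them to show that $\phi$ preserves the center unstable foliation. Here there are no small times, and there may be no such foliation. We study instead the renormalized equivalences $f^{-j}\phi^{-1}g^{n}$, with $j$ chosen to balance the two expansions. We show that they fall into finitely many classes modulo translations along the center, and two of them in the same class yield a relation between $f$ and $g$. Renormalization followed by a pigeonhole argument is also behind the rigidity of self-similar tiling spaces \cite{BS07,Kwa11}. The main difficulty in our case is the center direction, which can be stretched exponentially, so that no equicontinuity is available. We prove a coarse bound in its place, by locating an unstable arc through the center stable leaves that it crosses. The translations along the center are then handled with H\"older's theorem, as in work on centralizers such as \cite{BG21}. The last step, from a relation on leaves to a conjugacy, is the limit construction of \cite{Abe95,BC25}.

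The main external ingredient is the classification theorem in the preprint \cite{FP25} of Fenley and Potrie. We use it only through Theorem \ref{thm:CAF}.

\section{Background}

Let $M$ be a closed connected $3$-manifold. A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there are an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into continuous line bundles and a Riemannian metric such that, at every point,
\[
\|Df|_{E^s}\|<\min\{1,\|Df|_{E^c}\|\},\qquad \max\{1,\|Df|_{E^c}\|\}<\|Df|_{E^u}\|.
\]
The bundles $E^s$ and $E^u$ are tangent to invariant foliations without closed leaves. If $\Wu_f$ is minimal, then all long enough unstable arcs are $\varepsilon$-dense, so every iterate of $f$ is transitive. Minimality passes to connected regular finite covers: the translates of a minimal set form a finite partition of the cover into closed sets.

Assume that $\Wu_f$ is minimal and that $\pi_1(M)$ has exponential growth. We work in the universal cover $\tM$, with deck group $\Gamma$, and use the same letter for a map and a chosen lift of it. The word \emph{leaf}, alone, means a strong unstable leaf $W^u(x)\subset\tM$. A \emph{$u$-arc} is a nondegenerate compact arc $I$ in a leaf. We write $|I|$ for its length and $d_u$ for the distance along leaves. By minimality, a nonempty closed $\Gamma$-invariant union of leaves is all of $\tM$.

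\begin{theorem}[\cite{BI08,BFP23,FP25,HP15}]\label{thm:CAF}
After passing to a sufficiently large finite cover and to an iterate, the three bundles are oriented, $f$ preserves the orientations, and the following holds.
\begin{enumerate}
\item $\tM$ is covered by a family of properly embedded planes tangent to $E^s\oplus E^c$, called \emph{$cs$-leaves}. The family is invariant under $\Gamma$ and $f$ and closed under limits. Its members are saturated by strong stable leaves, and each lies in the closure of one side of any other. They form a simply connected, possibly non-Hausdorff, $1$-manifold. Those which meet a given $u$-arc form a compact interval; each meets it once, at a point which depends continuously and monotonically on the $cs$-leaf. There is a family of \emph{$cu$-leaves} with the symmetric properties.
\item A nonempty intersection of a $cs$-leaf $A$ and a $cu$-leaf $U$ is a single line, called a \emph{center leaf}. The space
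\[
X=\{(A,U,x): x\in A\cap U\}
\]
is equivariantly homeomorphic to the universal cover of a closed manifold with an Anosov flow $\Phi_t$. The weak stable leaves, weak unstable leaves and orbits of $\Phi_t$ are the sets where $A$, $U$ and $(A,U)$, respectively, are constant.
\item If $\Gamma$ is virtually solvable, then the two families are true foliations, $\Phi_t$ is the suspension of a linear automorphism of $\mathbb T^2$ with positive eigenvalues, and a lift of $f$ preserves every center leaf.
\end{enumerate}
\end{theorem}

Item 1 describes the branching foliations of Burago and Ivanov \cite{BI08}. Item 2 says that $f$ is a leaf space, or equivalently a strong, collapsed Anosov flow in the sense of \cite{BFP23}. This is proved for transitive $f$ in \cite{FP25}, and the flow can be taken smooth by \cite{Sha21}. Item 3 is due to Hammerlindl and Potrie \cite{HP15}.

Let $c:X\to\tM$ be the map $(A,U,x)\mapsto x$. It is equivariant, hence proper and uniformly continuous. It need not be injective, because distinct $cs$-leaves, or $cu$-leaves, may touch. We orient $E^c$ by the direction of $\Phi_t$, which we call \emph{forward}. We will often use the following consequence of transversality:
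\begin{equation}\label{eq:local}
\parbox{0.85\textwidth}{for each $\varepsilon>0$ there is $\delta>0$ such that a $cs$-leaf which passes within $\delta$ of a point $x$ meets $W^u(x)$ at $d_u$-distance less than $\varepsilon$ from $x$.}
\end{equation}
Let $\delta_0$ correspond to $\varepsilon=1$. A leaf meets a $cs$-leaf at most once, so two points of a leaf which are close in $\tM$ are close for $d_u$. In particular leaves are properly embedded, and $d_u$ is continuous on the set of pairs of points lying in a common leaf.

The space $\cO$ of orbits of $\Phi_t$ in $X$ is a plane with two transverse foliations by lines. Its points are the center leaves, its stable lines are the $cs$-leaves and its unstable lines are the $cu$-leaves. Two leaves are joined by at most one interval in their leaf space. Hence a $u$-arc or a $cu$-leaf which meets two $cs$-leaves meets all those between them, and symmetrically.

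\begin{lemma}\label{lem:contraction}
Given $R,\varepsilon>0$ there is $T>0$ with the following property. Let $J\subset\cO$ be an unstable arc all of whose center leaves meet a ball of radius $R$ in $\tM$. Let $\xi\in X$ lie on an orbit of $J$, with $c(\xi)$ in that ball. Then, for $t\ge T$, the point $\Phi_{-t}(\xi)$ is within $\varepsilon$ of every orbit of $J$, and $c(\Phi_{-t}\xi)$ is within $\varepsilon$ of every center leaf of $J$. The same holds for stable arcs and $\Phi_t$.
\end{lemma}

\begin{proof}
Up to translation, the preimage of the ball lies in a fixed compact subset of $X$. Cover it by finitely many foliation boxes. A weak unstable leaf meets each box in at most one plaque, so the orbits of $J$ pass through a bounded number of plaques. Two of these plaques which meet a common orbit are joined by an orbit segment of bounded length, because $\Phi_t$ acts properly on $X$. As $J$ is connected, each of its orbits is at bounded distance from $\xi$ inside the weak unstable leaf. The lemma follows from backward contraction and the uniform continuity of $c$.
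\end{proof}

In particular, let $J$ be a nondegenerate unstable arc and let $\xi$ lie on one of its orbits. For every $R$ and all large $t$,
\begin{equation}\label{eq:diverge}
\text{some center leaf of $J$ misses the ball of radius $R$ around $c(\Phi_t\xi)$.}
\end{equation}
Otherwise $\xi$ would lie on every orbit of $J$. The same holds for stable arcs and $t\to-\infty$.

An \emph{infinite product region} in $\cO$ consists of an arc of one foliation and of the rays of the other foliation which issue from it on one side, when all these rays cross the same lines.

\begin{theorem}[\cite{Fen98}]\label{thm:Fenley}
Suppose that $\Phi_t$ is not orbit equivalent to a suspension. Then $\cO$ has no infinite product region. Moreover, in the naturally ordered set of limits of a monotone sequence of stable or unstable lines, there are finitely many elements between any two.
\end{theorem}

\begin{lemma}\label{lem:rectangles}
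Suppose that $\Gamma$ is not virtually solvable. Let $\cJ$ be an interval of $cs$-leaves, and let $U_n$ be $cu$-leaves which meet all of them. After passing to a subsequence, there is a locally finite subset $Z$ of the interior of $\cJ$ such that, over every compact interval in $\operatorname{int}\cJ\setminus Z$, the arcs of $U_n$ converge in $\cO$ to an unstable arc. The same holds with $cs$ and $cu$ exchanged.
\end{lemma}

\begin{proof}
We may take $U_n$ monotone. Let $\Omega$ be the set of $A\in\operatorname{int}\cJ$ such that $A\cap U_n$ converges in $\cO$. A product chart at the limit point shows that $\Omega$ is open, that the convergence is locally uniform, and that the limits over one component of $\Omega$ lie in one unstable line. The set $\Omega$ is dense, since over an interval in its complement the rectangles between $U_1$ and $U_n$ would exhaust an infinite product region. Different components give different limit lines: a common limit line would cross every $A$ between them, and would bound the sequence $A\cap U_n$. By Theorem \ref{thm:Fenley} there are finitely many components between any two. So $Z=\operatorname{int}\cJ\setminus\Omega$ is locally finite.
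\end{proof}

\section{Proof of the rigidity}

Let $f$, $g$ and $\phi$ be as in Theorem \ref{thm:main}. Then $\Wu_g$ is minimal too. We pass to the covers given by a characteristic subgroup of finite index and its image under $\phi$, and to iterates, so that Theorem \ref{thm:CAF} holds for both maps. We return to the original manifolds in Section \ref{sec:end}.

An equivalence between universal covers will always be a lift of an equivalence between the compact manifolds. We write $h\equiv h'$ if $h(\ell)=h'(\ell)$ for every leaf $\ell$. Deck groups act freely on the set of leaves. So if $h\equiv h'$, then $h$ and $h'$ induce the same isomorphism of deck groups, and $d_u(h(x),h'(x))$ is bounded by compactness.

\subsection{Growth of unstable arcs}

We first show that all $u$-arcs grow at the same speed. Say that a $u$-arc $I'$ is \emph{ahead} of a $u$-arc $I$ if there is a $cu$-leaf $U\supset I$ with the following property: every $cs$-leaf $A$ through a point $x\in I$ meets $I'$, within distance $1$ of a point of $A\cap U$ which is forward of $x$.

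\begin{lemma}\label{lem:ahead}
There is $C$ such that $|I|\le C(|I'|+1)$ whenever $I'$ is ahead of $I$.
\end{lemma}

\begin{proof}
Take consecutive points $x_0,x_1,\dots$ along $I$ with spacing $2$, and $cs$-leaves $A_i\ni x_i$. The points $z_i=A_i\cap I'$ are weakly monotone along $I'$. It is enough to bound $r$ when $z_i,\dots,z_{i+r}$ lie in a subarc of length at most $1$.

Let $J\subset\cO$ be the arc of $U$ between $A_i$ and $A_{i+r}$. All its center leaves meet the closed ball of radius $2$ around $z_i$. Let $T$ be given by Lemma \ref{lem:contraction} for this radius and $\varepsilon=\delta_0$. For $i\le j<i+r$ we have $x_j=c(\Phi_{-t}\xi)$, where $t\ge0$, the point $\xi$ is on the orbit $A_j\cap U$, and $c(\xi)$ is in the ball. If $t\ge T$, then $A_{j+1}$ passes within $\delta_0$ of $x_j$, so $d_u(x_j,x_{j+1})<1$, which is false. Hence $t<T$, and $x_j$ is at bounded distance from $z_i$. The points $x_j$ are $\delta_0$-separated in $\tM$, so $r$ is bounded.
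\end{proof}

\begin{lemma}\label{lem:growth}
There is $C$ with the following property. Let $h$ be a self-equivalence of $\tM$ which preserves the family of $cs$-leaves, the family of $cu$-leaves and the forward direction. For all $n$ large enough, depending on $h$, any two $u$-arcs $I,I'$ of length $1$ satisfy $|hf^nI|\le C|hf^nI'|$.
\end{lemma}

\begin{proof}
Fix $r>0$ so small that the bundles are almost constant on balls of radius $10r$, and fix $\rho$ much smaller than $r$. Let $I$ be a $u$-arc of length $\rho$ in a $cu$-leaf $U$. Move a point of $I$ forward by the distance $r$ along a center leaf of $U$, and call the result $w_0$. Consider a $u$-arc of length $2r$ whose midpoint is within $\rho$ of $w_0$. Every $cs$-leaf $A$ through a point $x\in I$ meets this arc at a point $z$ with $d(z,w_0)$ much smaller than $r$. The local strong stable leaf of $z$ meets $U$ at a point $w\in A\cap U$ which is also near $w_0$, and hence forward of $x$. By minimality there is $L$, independent of $I$ and $U$, such that every $u$-arc $I'$ of length $L$ has a translate $\gamma I'$ containing such an arc.

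Since $h$ is uniformly continuous, for large $n$ we have $d(hf^nz,hf^nw)\le1$ in all these configurations. Then $hf^n\gamma I'$ is ahead of $hf^nI$. Let $a_n(h)$ be the maximum of $|hf^nI|$ over $u$-arcs of length $1$; it tends to infinity. Covering a maximizing arc by arcs of length $\rho$ and using Lemma \ref{lem:ahead}, we get
\[
a_n(h)\le C_1\,|hf^nI'|\qquad\text{for $|I'|\ge L$ and large $n$.}
\]
Choose $j$ such that $f^j$ takes arcs of length $1$ to arcs of length at least $L$. We have $a_{n+j}(h)\le C_2\,a_n(h)$, so $a_{n+j}(h)\le C_1C_2\,|hf^{n+j}I'|$ when $|I'|=1$. The constants $C_1$ and $C_2$ do not depend on $h$.
\end{proof}

The next statement replaces the Margulis parametrization of horocycles. We write $\asymp$ for equality up to a uniformly bounded factor.

\begin{corollary}\label{cor:mass}
There is $\lambda>1$ such that $\mu(I)=\limsup_n\lambda^{-n}|f^nI|$ has the following properties.
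\begin{enumerate}
\item $\mu(fI)=\lambda\mu(I)$, and $\mu(I)\asymp|I|$ when $|I|\ge1$. Moreover $\mu(I_n)\to0$ if and only if $|I_n|\to0$.
\item If $h$ is as in Lemma \ref{lem:growth} and commutes with $f$, there is $e(h)>0$ such that $\mu(hI)\asymp e(h)\mu(I)$ for all $u$-arcs $I$, with constants independent of $h$.
\end{enumerate}
\end{corollary}

\begin{proof}
Cutting into arcs of length $1$ gives $|hf^nI|\asymp a_n(h)|I|$ for $|I|\ge1$ and large $n$. For $h=\mathrm{id}$ this holds for all $n\ge0$ with a larger constant, so $a_{n+n'}\asymp a_na_{n'}$. By Fekete's lemma, $a_n\asymp\lambda^n$ for some $\lambda>1$. This gives the first two assertions. If $|I|<1$ and $j$ is the first time at which $|f^jI|\ge1$, then $\mu(I)\asymp\lambda^{-j}$, which gives the third.

For item 2 put $e(h)=\limsup\lambda^{-n}a_n(h)$. The estimate holds when $|I|\ge1$, and extends to all arcs because $h$ commutes with $f$.
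\end{proof}

Center arcs may grow under iteration, but they cannot all do so.

\begin{lemma}\label{lem:disc}
For every $\varepsilon>0$ there is a nonempty open subset $D$ of a $cs$-leaf such that $\operatorname{diam}f^nD\le3\varepsilon$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We may take $\varepsilon$ smaller than the length of every essential loop in $M$. We claim that some arc of length $\varepsilon/2$ in a center leaf has all its forward iterates of length at most $\varepsilon$. Suppose not. By compactness there is $n_0$ such that each of these arcs reaches length more than $\varepsilon$ within $n_0$ iterates, and then contains two such arcs with disjoint interiors. By induction, the $n$-th iterate of each of them has length at least $C^{-1}2^{n/n_0}$. Now a closed orbit of $\Phi_t$ gives a closed center curve $\sigma$ in $M$. For each $n$ the curve $f^{-n}\sigma$ contains an arc of length $\varepsilon/2$, whose $n$-th iterate is no longer than $\sigma$. This is a contradiction.

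Let $D$ be the union of the open strong stable arcs of radius $\varepsilon$ through the interior points of the arc given by the claim.
\end{proof}

\subsection{Compactness of the renormalized equivalences}

Let $\lambda'$ and $\mu'$ be given by Corollary \ref{cor:mass} for $g$. A sequence of equivalences $h_n:\tN\to\tM$ is \emph{tame} if it satisfies the following conditions.
\begin{itemize}
\item[(a)] There are $C$ and $\varepsilon_n\to0$ such that, for all $u$-arcs $I\subset\tN$,
\[
C^{-1}\mu'(I)-\varepsilon_n\le\mu(h_nI)\le C\mu'(I)+\varepsilon_n .
\]
\item[(b)] Every $u$-arc of $\tN$ meets an open subset $D$ of a $cs$-leaf with this property: for any $y_n,y_n'\in D$ and all large $n$, some $cs$-leaf through $h_n(y_n)$ meets $W^u(h_n(y_n'))$, at a point whose $d_u$-distance to $h_n(y'_n)$ tends to $0$.
\end{itemize}
The definition also applies when $g=f$.

\begin{lemma}\label{lem:tame}
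Let $j_n=\lfloor n\log\lambda'/\log\lambda\rfloor$. The sequence $h_n=f^{-j_n}\phi^{-1}g^n$ is tame.
\end{lemma}

\begin{proof}
By compactness, $\phi$ and $\phi^{-1}$ take $u$-arcs of length $1$ to arcs of bounded length. Hence $C^{-1}\mu'(I)-C\le\mu(\phi^{-1}I)\le C\mu'(I)+C$. Apply this to $g^nI$ and divide by $\lambda^{j_n}\asymp\lambda'^{\,n}$ to obtain (a).

Lemma \ref{lem:disc} for $g$ gives $D_0$ with $\operatorname{diam}\phi^{-1}g^nD_0<\delta_0$ for all $n\ge0$. By minimality, a large iterate of any $u$-arc meets a translate of $D_0$. So the arc itself meets some $D=\gamma g^{-i}D_0$. If $y,y'\in D$ and $n\ge i$, a $cs$-leaf through $\phi^{-1}g^ny$ meets the leaf of $\phi^{-1}g^ny'$ within $d_u$-distance $1$ of that point. Applying $f^{-j_n}$ gives (b).
\end{proof}

A self-equivalence $k$ of $\tM$ is a \emph{center translation} if it commutes with $\Gamma$, preserves each $cu$-leaf, and sends each leaf $\ell$ to a leaf which meets exactly the same $cs$-leaves as $\ell$. Center translations form a group, normalized by every lift of $f$. The key result is the following.

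\begin{proposition}\label{prop:key}
Let $h_n$ be a tame sequence. After passing to a subsequence, there are $\gamma_n\in\Gamma$ such that $(\gamma_nh_n)(\gamma_{n'}h_{n'})^{-1}$ is a center translation for all $n,n'$.
\end{proposition}

When $\Gamma$ is not virtually solvable, this follows from the next two lemmas.

\begin{lemma}\label{lem:coarse}
Suppose that $\Gamma$ is not virtually solvable, and let $h_n$ be tame. There are $\delta,R>0$ such that, for all large $n$, the inequality $d(x,x')<\delta$ implies $d(h_nx,h_nx')\le R$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are points with $d(x_n,x_n')\to0$ and $d(h_nx_n,h_nx_n')\to\infty$. By equivariance we may assume that $x_n$ and $x_n'$ converge. Let $\alpha_n,\alpha_n':[-1,1]\to\tN$ be the positively oriented unit speed $u$-arcs centered at these points. They converge to the same arc $\alpha$. Put $\beta_n=h_n\alpha_n$ and $\beta_n'=h_n\alpha_n'$.

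Let $E\subset[-1,1]$ be a nondegenerate interval. By (a) and Corollary \ref{cor:mass}, the lengths of $\beta_n(E)$ and $\beta'_n(E)$ have positive lower limit, and their upper limit is finite and tends to $0$ with the length of $E$. So, after composing $h_n$ with deck transformations and taking a subsequence, $\beta_n$ converges uniformly to an injective parametrization $\beta$ of a $u$-arc. The arcs $K_n=\beta_n'([-1,1])$ have bounded length and leave every compact set.

\step{1}{For every open interval $E\subset(-1,1)$ there is $\eta>0$ such that, for large $n$, two $cs$-leaves which meet $\beta(E)$ also meet $K_n$, at points at $d_u$-distance at least $\eta$.}

Choose $s_1\ne s_2$ in $E$ such that $\alpha(s_i)$ lies in a set $D_i$ as in (b). Both $\alpha_n$ and $\alpha_n'$ cross $D_i$, at parameters tending to $s_i$. The $cs$-leaf given by (b) for these two crossing points passes through a point tending to $\beta(s_i)$, so it meets $\beta(E)$ by \eqref{eq:local}. It also meets the leaf of $K_n$ at a point whose $d_u$-distance to $\beta_n'(s_i)$ tends to $0$. The points $\beta_n'(s_1)$, $\beta_n'(s_2)$ and the endpoints of $K_n$ stay a definite $d_u$-distance apart, which proves the claim.

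\step{2}{Choice of an interval of $cs$-leaves.}

Let $\cJ$ be the interval of $cs$-leaves which meet $\beta([-\frac12,\frac12])$. By Step 1 for $(-1,-\frac12)$ and $(\frac12,1)$, every element of $\cJ$ meets $K_n$ when $n$ is large. Choose $cu$-leaves $U_n\supset K_n$, and let $Z$ be given by Lemma \ref{lem:rectangles}.

The map $\cJ\to\beta([-\frac12,\frac12])$ is monotone and onto, so all but countably many points have a single preimage. As $Z$ is countable, there is $s\in(-\frac12,\frac12)$ such that only one $cs$-leaf $A$ passes through $\beta(s)$, and $A\notin Z$. Let $\cJ'\subset\operatorname{int}\cJ\setminus Z$ be a compact interval with $A$ in its interior. By the uniqueness of $A$, there is an open interval $E\ni s$ such that all $cs$-leaves which meet $\beta(E)$ belong to $\cJ'$. The arcs $J_n$ of $U_n$ over $\cJ'$ converge in $\cO$ to a nondegenerate arc $J$.

\step{3}{The arcs $K_n$ cannot escape along the center.}

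By Step 1 there are $A_n,A_n'\in\cJ'$ which meet $K_n$ at points $y_n,y_n'$ with $d_u(y_n,y_n')\ge\eta$. Since $J_n$ converges, some compact subset of $X$ meets every orbit of every $J_n$. Write $(A_n,U_n,y_n)=\Phi_{t_n}(\xi_n)$ with $\xi_n$ in this set. As $y_n$ tends to infinity, we may assume that $t_n\to-\infty$ or $t_n\to+\infty$.

In the first case we apply Lemma \ref{lem:contraction} at $\xi_n$. The distance from $y_n$ to $A_n'$ tends to $0$, so $d_u(y_n,y_n')\to0$ by \eqref{eq:local}. This is a contradiction.

In the second case we apply it at $(A_n,U_n,y_n)$, which is possible because all center leaves of $J_n$ meet $K_n$. The distance from $\xi_n$ to every orbit of $J_n$ tends to $0$. A limit point of $\xi_n$ then lies on every orbit of $J$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:cosets}
Suppose that $\Gamma$ is not virtually solvable. Let $k_1,k_2,\dots$ be self-equivalences of $\tM$ which commute with $\Gamma$, and suppose that $k_i(x_0)$ is bounded for some $x_0$. Then $k_ik_j^{-1}$ is a center translation for some $i\neq j$.
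\end{lemma}

\begin{proof}
In the first two steps, $k$ is any self-equivalence which commutes with $\Gamma$.

\step{1}{If $k$ moves some point by less than $\delta_0$, then $\ell$ and $k\ell$ meet the same $cs$-leaves, for every leaf $\ell$.}

The set of points moved by less than $\delta_0$ is open and $\Gamma$-invariant. By minimality it contains points $x_n\in\ell$, $n\in\Z$, which tend to the two ends of $\ell$. A $cs$-leaf $A_n\ni x_n$ meets $k\ell$ within $d_u$-distance $1$ of $k(x_n)$, so these intersections tend to the two ends of $k\ell$. Therefore both $\ell$ and $k\ell$ meet exactly the $cs$-leaves in the union of the intervals $[A_{-n},A_n]$.

\step{2}{Either $k$ preserves each $cu$-leaf, or there is $\eta>0$ such that, for all $x$, every $cu$-leaf through $k(x)$ is at distance at least $\eta$ from $x$.}

If there is no such $\eta$, then by compactness some $x$ lies in a common $cu$-leaf with $k(x)$. The set of these points is a closed $\Gamma$-invariant union of leaves, so it is all of $\tM$. Let $U$ be a $cu$-leaf and $V$ a component of its complement. No $cu$-leaf crosses $U$, so $k(V)\subset V\cup U$. As $k(V)$ is open, $k(V)\subset V$. The same holds for $k^{-1}$ and for the other component. Hence $k(U)=U$.

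\step{3}{Infinitely many parallel $cu$-leaves.}

Suppose that the lemma fails. We may assume that the points $y_i=k_i(x_0)$ converge and are within $\delta_0$ of each other. By Step 1, the leaves $\ell_i=W^u(y_i)$ all meet the same $cs$-leaves, and each $k_ik_j^{-1}$ with $i\ne j$ must satisfy the second alternative of Step 2. Choose $cu$-leaves $U_i\supset\ell_i$. They are pairwise distinct.

Let $k=k_2k_1^{-1}$, and let $\eta$ work for both $k$ and $k^{-1}$. For $(A,U,x)\in X$, the point $A\cap k(W^u(x))$ depends continuously on $(A,U,x)$ by \eqref{eq:local}, and it never lies in $U$. Since $X$ is connected, it is always on the same side of $U$, sides being labeled by the orientation of $E^s$.

Fix a large $i$, a $cs$-leaf $A\ni y_i$, and $cu$-leaves $U_\pm\supset k^{\pm1}\ell_i$. By the previous paragraph, $U_i$ lies strictly between $U_-$ and $U_+$ along the line $A\subset\cO$. The strong stable arc of radius $\eta/2$ around $y_i$ misses $U_\pm$, and it meets $U_j$ for all large $j$. So infinitely many $U_j$ lie in a compact interval inside the open interval $(U_-,U_+)$.

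\step{4}{Conclusion.}

Let $A_n$ be $cs$-leaves through points which tend to one end of $\ell_i$. Each $A_n$ meets $U_-$ and $U_+$, and so all $cu$-leaves between them. Apply Lemma \ref{lem:rectangles} to $[U_-,U_+]$. The exceptional set is locally finite, so there are $j\ne j'$ such that the arcs of $A_n$ between $U_j$ and $U_{j'}$ converge in $\cO$. The points $x_n=A_n\cap\ell_j$ tend to an end of $\ell_j$, because $\ell_i$ and $\ell_j$ meet the same $cs$-leaves. Thus $(A_n,U_j,x_n)=\Phi_{t_n}(\xi_n)$ with $\xi_n$ bounded and, along a subsequence, $t_n\to\pm\infty$.

If $t_n\to+\infty$, Lemma \ref{lem:contraction} for these stable arcs shows that the distance from $x_n$ to $U_{j'}$ tends to $0$. Since $U_{j'}$ contains $k_{j'}k_j^{-1}(x_n)$, this contradicts Step 2.

Suppose that $t_n\to-\infty$. The points $A_n\cap U_j$ converge in $\cO$, so they lie in one compact arc of $U_j$. Lemma \ref{lem:contraction} for this arc shows that the distance from $x_n$ to $A_1$ tends to $0$. By \eqref{eq:local}, $d_u(x_n,x_1)\to0$, which is absurd.
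\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose first that $\Gamma$ is not virtually solvable. Fix $x\in\tN$ and choose $\gamma_n$ so that $\gamma_nh_n(x)$ is bounded. By Lemma \ref{lem:coarse}, the isomorphisms $\pi_1(N)\to\Gamma$ induced by $\gamma_nh_n$ send a finite generating set into a fixed finite set. Along a subsequence they coincide, and then the maps $k_n=(\gamma_nh_n)(\gamma_1h_1)^{-1}$ commute with $\Gamma$. By Lemma \ref{lem:cosets} these maps lie in finitely many cosets of the group of center translations. We keep a subsequence lying in one coset.

Suppose now that $\Gamma$ is virtually solvable. Then $\Gamma=\Z^2\rtimes_B\Z$ with $B$ hyperbolic. Its outer automorphism group is finite, because $\langle B\rangle$ has finite index in its normalizer in $GL_2(\Z)$ and $\Z^2/(B-I)\Z^2$ is finite. So we can again arrange that the maps $k_n$ commute with $\Gamma$. We show that every self-equivalence $k$ which commutes with $\Gamma$ is a center translation.

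By Theorem \ref{thm:CAF} there are continuous coordinates $(x,y,z)$ on $\tM$ in which the $cs$-leaves are the level sets of $x$ and the $cu$-leaves are those of $y$. The deck transformations have the form
\[
(x,y,z)\mapsto(e^{-s}x+x_0,\ e^{s}y+y_0,\ z+s),
\]
where $s$ ranges over $s_0\Z$ for some $s_0>0$. The function $\Delta=|y\circ k-y|$ is constant on leaves, and this transformation multiplies it by $e^s$. By minimality, $\Delta$ vanishes everywhere or nowhere. In the second case, $\log\Delta$ modulo $s_0$ is a continuous function on $M$ which is constant on leaves, hence constant. Then $\Delta$ is a nonzero constant, which is impossible. So $k$ preserves each $cu$-leaf.

It remains to see that every leaf meets every $cs$-leaf. By compactness, the variation of $x$ along a $u$-arc issuing from a point $w$ is at least $C^{-1}e^{-z(w)}$ if the arc has length $1$, and is $o(1)\,e^{-z(w)}$ as the length tends to $0$. Take the lift of $f$ which preserves $x$. Its inverse contracts $u$-arcs and preserves the variation of $x$ along them, so $e^{-z(f^{-n}w)}\to\infty$. The function $x$ takes the same value at $w$ and at $f^{-n}w$, and has the same range on their leaves. This range is therefore $\R$.
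\end{proof}

\subsection{Center translations}

The next lemma is the limit argument of \cite{Abe95,BC25}, in the form that we need.

\begin{lemma}\label{lem:limit}
Let $h:\tM\to\tN$ be an equivalence, $G$ a lift of a positive iterate of $g$, and $F$ a self-equivalence of $\tM$ such that $|F^nI|\to\infty$ for every $u$-arc $I$. If $hF\equiv Gh$, there is a unique equivalence $\psi\equiv h$ with $\psi F=G\psi$. It descends to any pair of compact quotients to which the foliations, $h$, $F$ and $G$ descend.
\end{lemma}

\begin{proof}
The maps $\psi_n=G^{-n}hF^n$ satisfy $\psi_n\equiv h$, so they have the same equivariance as $h$. The distance $d_u(\psi_1,\psi_0)$ is bounded and $G^{-1}$ contracts leaves, so $d_u(\psi_{n+1},\psi_n)$ decays exponentially. The limit $\psi$ is continuous and equivariant, lies at bounded $d_u$-distance from $h$, and satisfies $\psi F=G\psi$. In particular it maps each leaf $\ell$ onto $h(\ell)$.

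If $\psi(x)=\psi(y)$, then $x$ and $y$ lie in one leaf and $d_u(hF^nx,hF^ny)$ is bounded. So $d_u(F^nx,F^ny)$ is bounded, and $x=y$. Thus $\psi$ covers a continuous bijection of compact manifolds and is a homeomorphism. Two solutions are at bounded $d_u$-distance, and this distance is expanded by $G$, so they are equal.
\end{proof}

Let $\cT$ be the group of center translations modulo $\equiv$.

\begin{proposition}\label{prop:translations}
Suppose that $\cT$ is nontrivial. Then there is a continuous action $(\theta_t)_{t\in H}$ of $H=\Z$ or $H=\R$ on $\tM$, by center translations which commute with $f$ and preserve each center leaf, such that:
\begin{enumerate}
\item every center translation $k$ satisfies $k\equiv\theta_t$ for exactly one $t$;
\item $\mu(\theta_tI)\asymp e_t\,\mu(I)$, where $e_t\to\infty$ as $t\to+\infty$ and $e_t\to0$ as $t\to-\infty$;
\item for some $a>0$, the map $\theta_a$ is a lift of a positive iterate of $f$;
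\item if $H=\R$, the flow induced by $\theta_t$ on $M$ is orbit equivalent to $\Phi_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\in\cT$, define
\[
\hat k(A,U,x)=\bigl(A,\,U,\,A\cap k(W^u(x))\bigr).
\]
This is an action of $\cT$ on $X$ by homeomorphisms which commute with $\Gamma$ and preserve each orbit.

\step{1}{$\cT$ embeds in $\R$.}

The set $c(\operatorname{Fix}\hat k)$ is closed and $\Gamma$-invariant, and it is the union of the leaves fixed by $k$. So it is empty unless $k$ is trivial. Since $X$ is connected and $X/\Gamma$ is compact, a nontrivial $\hat k$ moves all points forward or all points backward, by flow times which are bounded and bounded away from $0$. Thus $\cT$ acts freely on each orbit. By H\"older's theorem there is an injective homomorphism $\tau:\cT\to\R$, unique up to a positive factor, which is positive exactly on the elements that move points forward.

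\step{2}{$fkf^{-1}\equiv k$ for all $k\in\cT$.}

The map $f$ induces a homeomorphism $\hat f$ of $X$ which sends oriented orbits to oriented orbits. Hence $\tau(fkf^{-1})=\kappa\,\tau(k)$ for a constant $\kappa>0$. Suppose that $\kappa\ne1$. A closed orbit gives $\xi\in X$ and $\gamma\in\Gamma\setminus\{1\}$ with $\gamma\xi$ forward of $\xi$. Choose $k$ with $\hat k\xi$ forward of $\gamma\xi$, and let $n$ tend to $+\infty$ or $-\infty$ so that $k_n=f^nkf^{-n}$ satisfies $\tau(k_n)\to0$.

The point $\hat f^n\xi$ projects to a closed orbit, and $\hat k_n^{\,r}$ moves it at least $r$ times around that orbit. For each $r$ we eventually have $r\tau(k_n)<\tau(k)$, and then $\hat k$ moves it even further. Periods are bounded below, so the displacement of $\hat k$ is unbounded. This contradicts Step 1.

\step{3}{The map $c$ is a homeomorphism.}

By Step 2 and Lemma \ref{lem:limit} with $F=G=f$, each $k\in\cT$ has a unique representative $\bar k$ which commutes with $f$. By uniqueness, $k\mapsto\bar k$ is an action. The points $\bar k(c\,\xi)$ and $c(\hat k\xi)$ lie in one leaf, at a $d_u$-distance which is bounded on $X$ and is expanded when $\xi$ is replaced by $\hat f\xi$. Hence $\bar k\circ c=c\circ\hat k$. So a center leaf through a point $x$ contains all the points $\bar k^n(x)$, $n\in\Z$.

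If two $cs$-leaves passed through $x$, we would get a nondegenerate unstable arc of center leaves through $x$. All of them would contain the points $\bar k^n(x)$, which contradicts \eqref{eq:diverge} for nontrivial $k$. The same argument applies to $cu$-leaves. So $c$ is injective, and from now on we identify $X$ with $\tM$.

\step{4}{Construction of $\theta_t$.}

If $\tau(\cT)$ is discrete, we normalize it to be $\Z$ and put $\theta_{\tau(k)}=\bar k$. Suppose that it is dense. Call a center arc \emph{wandering} if it does not contain two distinct points of one $\cT$-orbit. Let $W$ be the set of interior points of wandering arcs. We claim that $W$ is empty.

An arc is wandering exactly when it does not meet both $\ell$ and $k\ell$ for any leaf $\ell$ and nontrivial $k$. So unstable holonomy preserves wandering arcs, and $W$ is a union of leaves.

Local strong stable holonomy preserves them too. Indeed, suppose that the image of a wandering arc contains $y'$ and $\bar ky'$, with $\tau(k)>0$. Let $y<w$ be the corresponding points of the wandering arc, where $<$ is the order along the center. Choose $k_1$ with $0<\tau(k_1)<\tau(k)$. Then $w<\bar k_1y$, and so
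\[
f^ny<f^nw<\bar k_1f^ny<\bar kf^ny\qquad\text{for all }n .
\]
The flow time from $f^nw$ to $\bar kf^ny$ is therefore bounded and bounded away from $0$. On the other hand, $\bar k$ is uniformly continuous and commutes with $f$, so both points are asymptotic to $f^n\bar ky'$. This is impossible, since $\Phi_t$ has no closed orbit in $X$.

It follows that $W$ is open. It is not all of $\tM$, since the points $\bar kx$ with $0<\tau(k)<1$ accumulate in the center leaf of $x$. Its complement is a nonempty closed $\Gamma$-invariant union of leaves, so $W$ is empty.

Hence, if $x<y$, there are $z$ and $k$ with $x\le z<\bar kz\le y$, and then $x<\bar kx\le y$. So $\bar kx\to x$ as $\tau(k)$ decreases to $0$. The convergence is uniform by Dini's theorem. The action $\theta_{\tau(k)}=\bar k$ therefore extends to a continuous flow, whose orbits are the center leaves. Each $\theta_t$ is a uniform limit of maps $\bar k$, so it is a center translation which commutes with $f$. This proves items 1 and 4.

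\step{5}{The action contains an iterate of $f$.}

Corollary \ref{cor:mass} applies to $\theta_t$; put $e_t=e(\theta_t)$. All center leaves through a $u$-arc $I$ meet $\theta_tI$, so $|\theta_tI|\to\infty$ as $t\to+\infty$, by \eqref{eq:diverge}. Together with $e_te_{-t}\asymp1$, this proves item 2.

Choose integers $i_n\to\infty$ with $\lambda^{i_n}\asymp e_n$. The sequence $f^{-i_n}\theta_n$ is tame: (a) follows from item 2, and (b) holds because these maps send $cs$-leaves to $cs$-leaves. Apply Proposition \ref{prop:key} and take two indices with $i_n\ne i_{n'}$. We find that a lift $F$ of a positive iterate of $f$ is a center translation, say $F\equiv\theta_a$. Then $fFf^{-1}\equiv F$. Both are lifts of the same map, so they are equal. By uniqueness, $F=\theta_a$, and $a>0$ by item 2.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that $H=\R$. A continuous flow $\sigma_t$ on $M$ which preserves $\Wu_f$ and commutes with some $\theta_b$, $b\neq0$, has the form $\sigma_t=\theta_{\kappa t}$.
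\end{lemma}

\begin{proof}
For small $t$, the orbits of $x$ and $\sigma_t(x)$ under $\theta_b$ stay close for all times, and so do their orbits under the flow. By expansiveness, $\sigma_t(x)$ lies on a short center arc through $x$. So the lift of $\sigma_t$ near the identity is a center translation which preserves each center leaf. It therefore equals some $\theta_{s(t)}$, and $s$ is continuous and additive near $0$.
\end{proof}

\subsection{Construction of the conjugacy}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:key} to the sequence of Lemma \ref{lem:tame}. We get $n>n'$ with $j_n>j_{n'}$ such that
\[
\gamma_n\,f^{-j_n}\,\phi^{-1}g^{\,n-n'}\phi\,f^{\,j_{n'}}\,\gamma_{n'}^{-1}
\]
is a center translation. Lifts of $f$ and deck transformations normalize the center translations. Hence
\begin{equation}\label{eq:relation}
\phi^{-1}G\phi=kF,
\end{equation}
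where $F$ and $G$ are lifts of positive iterates of $f$ and $g$, and $k$ is a center translation. Note that $F$, $G$ and $\phi$ also cover maps of the original manifolds, before passing to finite covers.

If $\cT$ is trivial, then $\phi F\equiv G\phi$, and Lemma \ref{lem:limit} gives the first alternative of the theorem.

Suppose that $\cT$ is nontrivial, and let $\theta_t$ and $a$ be as in Proposition \ref{prop:translations}. A power of $F$ differs from a power of $\theta_a$ by a deck transformation. So, raising \eqref{eq:relation} to a power and changing the lift $G$, we may assume that $\phi^{-1}G\phi\equiv\theta_b$ for some $b\in H$. For each $r\ge1$, the maps $\phi^{-1}G^r\phi$ and $\theta_{rb}$ are at bounded $d_u$-distance. Comparing them on very long $u$-arcs gives $e_{rb}\to\infty$, so $b>0$.

If $H=\Z$, then $\theta_{ab}$ is a lift of a positive iterate of $f$, and $\phi\,\theta_{ab}\equiv G^a\phi$. Lemma \ref{lem:limit} again gives the first alternative.

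If $H=\R$, we check that $\theta_t$ descends to the original manifold. Let $\Lambda$ be the finite deck group of the cover on which we have been working. The map $\theta_a$ covers an iterate of the original diffeomorphism, so it normalizes $\Lambda$, and some $\theta_{ra}$ with $r\geq1$ commutes with $\Lambda$. For $\gamma\in\Lambda$, Lemma \ref{lem:unique} gives $\gamma\theta_t\gamma^{-1}=\theta_{\kappa t}$, and taking $t=ra$ shows that $\kappa=1$. So $\theta_t$ descends to a topological Anosov flow. Lemma \ref{lem:limit} with $F=\theta_b$ gives $\psi$ with $\psi\theta_b=G\psi$. After rescaling time so that $a=1$, this is the second alternative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In the second alternative of Theorem \ref{thm:main}, the map $f^p$ is homotopic to the identity. Moreover, every fixed point of a power of $f^p$ lies on a curve of fixed points, so it is not hyperbolic. This proves item 1. Item 2 is clear in the first alternative. In the second, the flow $f_t$ preserves $\Wu_f$ and commutes with $\theta_1=f_p$. By Lemma \ref{lem:unique}, applied on the finite cover, $\theta_t=f_{pt}$.
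\end{proof}

\end{document}
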